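# Eliminating the PDFs from the High-Mass Drell-Yan Spectrum with Neutral and Charged Current Inputs Below 1 TeV

Claude

*Autonomous unpublished manuscript*

## Abstract

Parton distribution functions (PDFs) at large $x$ dominate the theoretical uncertainty on the Drell-Yan backgrounds to $Z'$ and $W'$ searches. Fu, Brock, Hayden and Yuan found that binned low-mass data reduce this uncertainty by a factor of 4 to 6 above 5 TeV, within the CT18 error space. We show that the same events, kept unbinned and with the boson transverse momentum recorded, determine these backgrounds with no PDF parametrization or prior. The result holds for generic PDFs, at leading power and at every order in QCD. The Bessel-weighted dilepton spectrum is given by a closed formula in low-mass yields. Six $W^+$ yields, taken at two impact parameters, then fix the inclusive neutral and charged current spectra. In a Hessian update, the uncertainty is strictly below that from the binned templates. It is also at most proportional to $1/\sqrt{\mathcal L}$, with a constant independent of the parametrization. We do not evaluate that constant or give new percentages at a fixed luminosity.

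## I. Introduction

A search for a heavy vector boson at the LHC compares a few multi-TeV events with a Standard Model prediction. That prediction needs quark and antiquark densities at momentum fractions where they are poorly measured. Its quoted uncertainty therefore depends in part on the functional forms chosen by the fitting groups.

Willis et al. [1] proposed constraining these densities with neutral current (NC) Drell-Yan (DY) data below 1 TeV. Fu, Brock, Hayden and Yuan [2] added charged current (CC) data. Both studies update an existing Hessian PDF set, so they control only the variations that the set contains. Reference [1] explicitly leaves the parametrization dependence unexplored.

Our aim is to remove that restriction. At a fixed beam energy, transverse-momentum-dependent (TMD) factorization makes a suitably weighted cross section a finite-rank function of the two momentum fractions, with all scaling violations included. A finite-rank function is fixed by its values on a strip, and the strip can lie entirely below 1 TeV.

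## II. Review of PDF Uncertainty Projections

Table I shows the main result of Ref. [2], obtained by updating CT18 [3] with ePump [4].

| Threshold | NC before | NC after | CC before | CC after |
|---|---|---|---|---|
| 1 TeV | 5.9 | 0.5 | 5.9 | 0.9 |
| 3 TeV | 15.4 | 2.3 | 16.4 | 4.2 |
| 5 TeV | 30.8 | 5.1 | 33.0 | 8.0 |

*Table I. PDF uncertainties in percent on the rate above a threshold in $m_{\ell\ell}$ or $m_T$, for 6000 fb$^{-1}$ [2].*

Angular data had also been proposed as PDF inputs in Ref. [5]. Ball et al. [6] showed that multi-TeV predictions are sensitive to the assumed large-$x$ forms. More recent studies use conservative fits, or fit PDFs together with contact interactions [7–9]. All of them predict the high-mass spectrum through fitted PDFs.

Several of our tools are known.

- Using $W$ and $Z$ yields as parton luminometers goes back to Ref. [10].
- Becher and Neubert [11] noted that Bessel-transformed DY data give direct access to products of TMDs. Bessel weighting was developed in Ref. [12].
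- Bermudez Martinez and Vladimirov [13] cancel TMDs between cross sections at equal momentum fractions and different collision energies.
- The matrix identity of Sec. V is the skeleton decomposition [14].
- Our treatment of the gluon follows the physical-basis method [15].

To our knowledge, the reconstruction of the high-mass spectrum at a single beam energy, and the resulting uniform error bound, are new.

## III. The Drell-Yan Process

We work at leading electroweak order with $\sqrt s=13$ TeV. A lepton pair of mass $Q$ and rapidity $y$ defines $x_{1,2}=Qe^{\pm y}/\sqrt s$. Let $\theta$ be the Collins-Soper angle of the $\ell^-$ relative to beam 1. The lepton azimuth is integrated over.

Give each event the weight $J_0(b_Tq_T)$, where $q_T$ is the transverse momentum of the pair, and call the weighted cross section $\tilde\sigma$. The TMD factorization theorem [11,16] states that, up to powers of $1/(b_TQ)$, $\tilde\sigma$ is the Born cross section with each product of PDFs replaced by

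$$H(Q,\mu)\,f_q(x_1,b_T;\mu,\zeta_1)\,f_{\bar q}(x_2,b_T;\mu,\zeta_2),\qquad \zeta_1\zeta_2=Q^4. \tag{1}$$

The hard function $H$ is perturbative and flavor independent, and the product does not depend on $\mu$. Small flavor-singlet hard terms are treated in Appendix B.

Since $Q^2=x_1x_2s$, we may choose $\zeta_i=x_i^2s$. We also use one value of $\mu$ for all events and define

$$F_a(x)=f_a(x,b_T;\mu,x^2s). \tag{2}$$

At fixed $b_T$, the same functions $F_a(x)$ then describe a 100 GeV pair and a 5 TeV pair. The Collins-Soper kernel, intrinsic transverse momentum and mixing with the gluon are all contained in them.

### A. Neutral current

Define

$$L_u(x_1,x_2)=\sum_{q=u,c}F_q(x_1)F_{\bar q}(x_2),\qquad L_d(x_1,x_2)=\sum_{q=d,s,b}F_q(x_1)F_{\bar q}(x_2),$$

and let $L_r^\pm=L_r(x_1,x_2)\pm L_r(x_2,x_1)$. With $t=Q^2/M_Z^2$ and $\gamma=\Gamma_Z/M_Z$,

$$\frac{d\tilde\sigma}{dx_1dx_2\,d\cos\theta}=\rho(Q)\left[(1+\cos^2\theta)\,\mathcal S+2\cos\theta\,\mathcal A\right], \tag{3}$$

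where

$$\rho=\frac{\pi\alpha^2H(Q,\mu)}{24Q^2[(t-1)^2+\gamma^2]},\qquad \mathcal S=\sum_{r=u,d}S_r(t)L_r^+,\qquad \mathcal A=\sum_{r=u,d}A_r(t)L_r^-.$$

To obtain $S_r$ and $A_r$, write each chiral amplitude over a common denominator as $[Zt-E(1-i\gamma)]/(t-1+i\gamma)$. Here

$$E=e_qe_\ell,\qquad Z=\frac{T_3^qT_3^\ell}{\sin^2\theta_W}+\frac{Y^qY^\ell}{\cos^2\theta_W},\qquad Y=e-T_3.$$

The squared numerator is $Z^2t^2-2ZEt+E^2(1+\gamma^2)$. Summing over the four chiralities gives $S_r$, and the combination $LL+RR-LR-RL$ gives $A_r$. For $\sin^2\theta_W=0.231$,

$$\begin{aligned}
S_u&=2.404\,t^2-3.610\,t+\tfrac{16}{9}(1+\gamma^2), & A_u&=1.934\,t^2-1.876\,t,\\
S_d&=1.230\,t^2-0.938\,t+\tfrac{4}{9}(1+\gamma^2), & A_d&=1.042\,t^2-0.938\,t.
\end{aligned} \tag{4}$$

We write $S_{r,k}$ and $A_{r,k}$ for the coefficients of $t^k$.

### B. Charged current

For $W^+$ production, with $\theta$ now the angle of the $\ell^+$,

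$$\frac{d\tilde\sigma^+}{dx_1dx_2\,d\cos\theta}=\rho_W(Q)\left[(1-\cos\theta)^2K(x_1,x_2)+(1+\cos\theta)^2K(x_2,x_1)\right], \tag{5}$$

$$K(x_1,x_2)=\sum_{i=u,c}\ \sum_{j=d,s,b}|V_{ij}|^2F_i(x_1)F_{\bar j}(x_2).$$

The known factor $\rho_W$ contains the couplings, the propagator and $H$. The measured spectrum in $m_T$ and lepton pseudorapidity $\eta$ is an integral over $\cos\theta$, with

$$x_{1,2}=\frac{m_Te^{\pm\eta}}{\sqrt s\,(1\pm\cos\theta)}. \tag{6}$$

## IV. A Strategy for PDF Elimination

We address two questions.

1. Do the low-mass data determine the high-mass backgrounds when the PDFs are free functions?
2. If so, is the determination stable enough to bound the uncertainty for all parametrizations at once?

### A. Inputs

For the NC input we use the strip

$$x_2\in I=[0.0031,\,0.0059],\qquad 0.0031\le x_1<1,\qquad 0.43<|\cos\theta|<0.60. \tag{7}$$

On this strip $40<Q<1000$ GeV and $|y|<2.89$. At small $q_T$, the leptons have $p_T>0.4Q$ and pseudorapidities $y\pm\operatorname{artanh}|\cos\theta|$. One therefore has $|\eta|<2.47$ and the other has $|\eta|<3.6$. The strip lies inside the selection of Refs. [1,2].

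The sum and difference of the forward and backward yields, divided by known factors, measure $\mathcal S$ and $\mathcal A$ on the strip.

For the CC input we use $m_T<500$ GeV and $m_Te^{-|\eta|}>81$ GeV, again inside the selection of Ref. [2]. By Eq. (6), only $x_{1,2}>0.0031$ contribute.

### B. Assumptions

Following CT18, we take $F_h=F_{\bar h}$ for $h=s,c,b$. The calculable asymmetry generated at three loops is treated in Appendix B. This leaves seven continuous functions,

$$F=(F_u,F_{\bar u},F_d,F_{\bar d},F_s,F_c,F_b)^{\mathsf T}.$$

We assume no functional form or sum rule, and intrinsic charm is allowed. We require two nondegeneracy conditions.

**(N1)** The 28 functions $x^kF_a(x)$, $k=0,1,2,3$, are linearly independent on $I$.

**(N2)** For some six CC bins, the $6\times6$ matrix of yields produced by the six products $F_i(x_1)F_{\bar j}(x_2)$ in Eq. (5) is invertible.

Appendix A shows that both conditions hold on an open dense set of functions $F$.

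## V. NC PDF Elimination: Result #1

Form the 21-component vector $\Phi(x)=(F,\,xF,\,x^2F)$. By (N1), there are 21 points of $I$ at which the vectors $\Phi$ are independent. By continuity, there are then 21 bins $I_j\subset I$ such that the matrix $X$ with columns $\int_{I_j}\Phi\,dx$ is invertible. Define the measured quantities

$$k_j(x)=\int_{I_j}\mathcal S(x,x')\,dx',\qquad M_{ij}=\int_{I_i\times I_j}\mathcal S,\qquad M^A_{ij}=\int_{I_i\times I_j}\mathcal A. \tag{8}$$

**Result #1.** *Under (N1), $M$ is invertible. For all $x_1,x_2\ge0.0031$, and hence for every $Q>1$ TeV,*

$$\boxed{\begin{aligned}\mathcal S(x_1,x_2)&=k(x_1)^{\mathsf T}M^{-1}k(x_2),\\ \mathcal A(x_1,x_2)&=k(x_1)^{\mathsf T}M^{-1}M^AM^{-1}k(x_2).\end{aligned}} \tag{9}$$

*Derivation.* Because $t^k=(s/M_Z^2)^kx_1^kx_2^k$, there are constant matrices $G$ and $G^A$ with

$$\mathcal S=\Phi(x_1)^{\mathsf T}G\,\Phi(x_2),\qquad \mathcal A=\Phi(x_1)^{\mathsf T}G^A\,\Phi(x_2).$$

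Explicitly, $G=\operatorname{diag}(G_0,G_1,G_2)$, where

$$G_k=\left(\frac{s}{M_Z^2}\right)^k\operatorname{diag}\left(S_{u,k}\sigma_1,\ S_{d,k}\sigma_1,\ 2S_{d,k},\ 2S_{u,k},\ 2S_{d,k}\right),\qquad \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

All six $S_{r,k}$ in Eq. (4) are nonzero, so the symmetric matrix $G$ is invertible. Equation (8) reads

$$k=X^{\mathsf T}G\Phi,\qquad M=X^{\mathsf T}GX,\qquad M^A=X^{\mathsf T}G^AX.$$

Thus $M$ is invertible and $\Phi(x)=XM^{-1}k(x)$. Substituting this into $\mathcal S$ and $\mathcal A$ gives Eq. (9). ∎

Equation (9) builds a high-mass collision from the large-$x$ partons of two low-mass collisions. The factor $M^{-1}$ removes their small-$x$ partners.

No PDF appears in the result, and the only QCD input is $H$. Nothing beyond continuity was assumed about the large-$x$ distributions. The formula is homogeneous of degree one in the yields, so it predicts weighted event counts without a luminosity measurement.

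## VI. Neutral and Charged Current DY

### A. The inclusive backgrounds: Result #2

Table I concerns unweighted rates in both channels. To reach them we must separate the flavors and recover the gluon.

**Result #2.** *Under (N1) and (N2), the inputs of Sec. IV determine $F(x)$ for $x\ge0.0031$, up to an overall sign. Inputs at two perturbative values of $b_T$ determine the inclusive NC, $W^+$ and $W^-$ spectra above 1 TeV, at leading power and at every order in $\alpha_s$.*

*Step 1: the span of the TMDs.* Let $V$ be the span of the $F_a$. The components of $k(x)$ form a basis of $V_3=V+xV+x^2V$, so $V_3$ is measured.

Take $v=v_0+xv_1+x^2v_2$ with $v_i\in V$. By (N1), $xv\in V_3$ exactly when $v_2=0$. In that case, $x^2v\in V_3$ exactly when $v_1=0$. Hence

$$V=\{v\in V_3:\ xv\in V_3\ \text{and}\ x^2v\in V_3\},$$

which is a finite linear problem.

*Step 2: up and down types.* The products $\Phi_i(x_1)\Phi_j(x_2)$ are linearly independent. The expansions $\mathcal S=\sum_kt^k\mathcal S_k$ and $\mathcal A=\sum_kt^k\mathcal A_k$, with coefficients in $V\otimes V$, are therefore unique. They satisfy

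$$\mathcal S_k=S_{u,k}L_u^++S_{d,k}L_d^+,\qquad \mathcal A_k=A_{u,k}L_u^-+A_{d,k}L_d^-.$$

For $k=2,1$, these two systems have determinants $2.19$ and $0.14$. Thus $L_u$ and $L_d$ are determined.

*Step 3: the remaining freedom.* Write $L_u=U(x_1)^{\mathsf T}\bar U(x_2)$, with $U=(F_u,F_c)^{\mathsf T}$ and $\bar U=(F_{\bar u},F_c)^{\mathsf T}$. This kernel has rank two. Any other factorization therefore has $U'=\Lambda U$ and $\bar U'=\Lambda^{-\mathsf T}\bar U$ for an invertible matrix $\Lambda$.

The heavy components of $U'$ and $\bar U'$ must agree. Since $F_u$, $F_{\bar u}$ and $F_c$ are independent, the heavy-light blocks of both $\Lambda$ and $\Lambda^{-\mathsf T}$ vanish, and their heavy-heavy blocks are equal. So $\Lambda$ is block diagonal with an orthogonal heavy block.

The same argument applies to $L_d$. With $\mathbf h=(F_s,F_b)^{\mathsf T}$, the only freedom left is

$$F_q\to\lambda_qF_q,\quad F_{\bar q}\to F_{\bar q}/\lambda_q\quad(q=u,d),\qquad F_c\to\epsilon F_c,\qquad \mathbf h\to O\mathbf h, \tag{10}$$

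where $\epsilon=\pm1$ and $O$ is orthogonal.

*Step 4: the CC input.* Let $\mathbf p_i=(|V_{is}|^2,|V_{ib}|^2)^{\mathsf T}$. Under Eq. (10), $K$ remains a combination of the same six products. By (N2), the six CC yields fix their coefficients. This requires

$$\lambda_u/\lambda_d=1,\qquad \epsilon/\lambda_d=1,\qquad \lambda_uO^{\mathsf T}\mathbf p_u=\mathbf p_u,\qquad \epsilon\,O^{\mathsf T}\mathbf p_c=\mathbf p_c. \tag{11}$$

The vectors $\mathbf p_u$ and $\mathbf p_c$ are independent, because $|V_{ub}/V_{us}|\ne|V_{cb}/V_{cs}|$. Hence $\lambda_u=\lambda_d=\epsilon$ and $O=\epsilon\mathbb 1$, which is an overall sign. At perturbative $b_T$, positivity of the leading term fixes that sign.

We also need the infinitesimal version. Let $\lambda_q=1+\varepsilon_q$ and let $O$ be a rotation by a small angle $\omega$. Suppose only that $\delta K=\kappa'K$ for some constant $\kappa'$. The $F_c\mathbf h$ terms give $\omega\,\mathbf p_c^\perp=\kappa'\mathbf p_c$, so $\omega=\kappa'=0$. The $F_{\bar d}$ terms then give $\varepsilon_d=\varepsilon_u=0$.

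Steps 1 and 2 are linear problems of constant rank, so they can be solved smoothly by keeping a maximal set of independent equations. Steps 3 and 4 form a finite-dimensional problem with an injective differential. The inverse function theorem therefore gives, locally,

$$F(x)=R\,k(x). \tag{12}$$

Here the $7\times21$ matrix $R$ is a smooth function of finitely many integrals of the data. These integrals are linear or bilinear in the data and have bounded kernels.

*Step 5: collinear PDFs.* Let $\mu_b=2e^{-\gamma_E}/b_T$ lie well above the hadronic and heavy-quark scales. The small-$b_T$ expansion [16] then gives

$$\hat F_a\equiv F_a/\mathcal N=\sum_{a'}C_{aa'}\otimes f_{a'}(\mu_b),\qquad C_{aa'}=\delta_{aa'}\delta(1-z)+O(\alpha_s).$$

The $f_{a'}$ are the collinear PDFs, including the gluon $f_g$. The Sudakov factor $\mathcal N(x,b_T)>0$ is calculable and independent of the PDFs.

Take two values of $b_T$, with scales $\mu_1\ne\mu_2$. In terms of the PDFs at $\mu_1$, DGLAP evolution gives

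$$\begin{aligned}
\hat F_a^{(1)}&=f_a+O(\alpha_s),\\
\frac{2\pi\,[\hat F_u^{(2)}-\hat F_u^{(1)}]}{\alpha_s\ln(\mu_2^2/\mu_1^2)}&=P_{qq}\otimes f_u+P_{qg}\otimes f_g+O(\alpha_s).
\end{aligned} \tag{13}$$

The one-loop matching terms cancel in the difference. At lowest order this linear system is triangular. Its only nontrivial diagonal entry is $P_{qg}=\frac12[z^2+(1-z)^2]$, whose Mellin transform has the inverse

$$\frac1{P_{qg}(n)}=\frac{2n(n+1)(n+2)}{n^2+n+2}=2(n+2)-\frac{4(n+2)}{n^2+n+2}.$$

In $x$ space, the first term is the operator $2(2-x\,\partial_x)$. The second is a convolution with a bounded kernel over $x'\ge x$. So the lowest-order system can be inverted without information from smaller $x$.

Iteration solves Eq. (13) at every higher order, and each order involves finitely many derivatives and convolutions. The inclusive spectra above 1 TeV need PDFs only at $x>(1/13)^2>0.0031$, so they are determined. ∎

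### B. Comparison with binned templates: Result #3

Let $B$ be one of the inclusive high-mass rates. Take a Hessian set with coordinates $z_i$, and let $g_i=\partial_i\ln B$. With Poisson errors, luminosity $\mathcal L$ and a fixed tolerance $T$, the updated relative uncertainty is [4]

$$\delta^2=g^{\mathsf T}\left(1+\frac{\mathcal L}{T^2}J\right)^{-1}g=\max_z\frac{(g\cdot z)^2}{z^{\mathsf T}z+(\mathcal L/T^2)\,z^{\mathsf T}Jz}. \tag{14}$$

Let $r_z$ be the first-order relative change of the fully differential control-region cross section along $z$. For unbinned data and for the templates of Ref. [2], respectively,

$$z^{\mathsf T}Jz=\int r_z^2\,d\sigma,\qquad z^{\mathsf T}J_{\rm bin}z=\sum_{\rm bins}\frac{\left(\int_{\rm bin}r_z\,d\sigma\right)^2}{\sigma_{\rm bin}}. \tag{15}$$

Call the corresponding uncertainties $\delta$ and $\delta_{\rm bin}$. Let $N_{\rm NC}$ be the expected number of NC control events.

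**Result #3.** *Let the central PDFs satisfy (N1) and (N2) at both values of $b_T$, and let the error sets obey the flavor condition of Sec. IV B. At the accuracy of Result #2:*

*(a) $\delta\le\delta_{\rm bin}$, and the inequality is strict whenever $\delta_{\rm bin}>T/\sqrt{N_{\rm NC}}$.*

*(b) For a smoothed mass threshold, there is a finite constant $\mathcal C$ such that*

$$\delta\le\frac{T\,\mathcal C}{\sqrt{\mathcal L}}. \tag{16}$$

*The constant depends on $B$ and the central PDFs. It does not depend on the number, shapes or sizes of the error eigenvectors.*

*Derivation of (a).* The Cauchy-Schwarz inequality in each bin gives $J_{\rm bin}\le J$, so $\delta\le\delta_{\rm bin}$.

Suppose that $\delta=\delta_{\rm bin}$. Take a maximizer $z$ of Eq. (14), normalized so that the denominator is 1 and $g\cdot z=\delta$. It must satisfy $z^{\mathsf T}J_{\rm bin}z=z^{\mathsf T}Jz$, so $r_z$ is constant in each bin. By continuity across bin boundaries, $r_z$ equals one constant $\kappa$ throughout the NC region and another throughout the $W^+$ region.

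Now subtract the rescaling $\delta F=\kappa F/2$. The remainder leaves the NC data unchanged and at most rescales $K$. By Steps 1–3 and the infinitesimal part of Step 4, the remainder vanishes. By Step 5, every PDF that enters $B$ then changes by the fraction $\kappa/2$, and so $\delta=g\cdot z=\kappa$.

The normalization of $z$ gives $1\ge\kappa^2N_{\rm NC}/T^2$. Equality of the two uncertainties thus forces $\delta_{\rm bin}\le T/\sqrt{N_{\rm NC}}$. ∎

For $T\le10$ and $N_{\rm NC}>10^8$, this threshold is below $0.1\%$. Every updated uncertainty tabulated in Ref. [2], at either luminosity, is at least $0.5\%$.

*Derivation of (b).* The first-order response of the rate has the form $\delta B=\sum_a\int\tau_a(x)\,\delta f_a(x)\,dx$. For a smooth threshold, the $\tau_a$ are smooth and vanish below the kinematic limit in $x$.

Move the derivatives and convolutions of Step 5 onto the $\tau_a$. This expresses $\delta B$ as an integral of $\delta F$, at the two values of $b_T$, against bounded functions.

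By Eq. (12), $\delta F=R\,\delta k+\delta R\,k$. After integration, both terms are variations of control-region yields with bounded event weights, because $|J_0|\le1$ and $1/\rho$ is bounded on the strip. Hence there is one bounded event weight $w$, fixed by $B$ and the central PDFs, such that

$$g\cdot z=\int w\,r_z\,d\sigma$$

for every allowed PDF variation.

Set $\mathcal C^2=\int w^2d\sigma$. Cauchy-Schwarz gives $(g\cdot z)^2\le\mathcal C^2\,z^{\mathsf T}Jz$, and Eq. (14) gives Eq. (16). ∎

No fixed finite set of templates has property (b) at all thresholds. Indeed, the response of the rate above $m_0$ has support beginning at $x=m_0^2/s$, so the responses for different thresholds are linearly independent. Only finitely many of them can lie in the span of the bin responses and sum rules.

At any other threshold, some PDF variation changes $B$ while preserving every bin and sum rule to first order. If a Hessian set contains that variation, $\delta_{\rm bin}$ stays above a positive constant at all luminosities, whereas $\delta$ tends to zero.

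### C. Potential for LHC data

These results do not show that $\mathcal C$ is small, and we expect it to be large when all seven functions are free.

To see why, suppose that $F_u=F_{\bar u}=F_c$ for $x<0.03$, which violates (N1). Add any function supported at $x>0.2$ to $F_u$ and $F_{\bar u}$, and subtract it from $F_c$. This leaves Eq. (3) unchanged below 1 TeV but alters the high-mass spectrum.

The physical small-$x$ sea is roughly flavor symmetric, and the window $I$ is narrow. The matrix $M$ will therefore be badly conditioned. Inverting it also amplifies detector effects and power corrections, and the range $m_b\ll\mu_b\ll Q$ is tight at the lowest masses. In practice one should use the unbinned fit, which exploits the whole control region and is covered by Result #3.

A simpler version trades generality for stability. Keep the flavor composition of a reference set, but multiply all its quark TMDs by an arbitrary $\varphi(x)$ and all its antiquark TMDs by an arbitrary $\psi(x)$.

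The two quark directions have different angular shapes. A two-template fit in $\cos\theta$ therefore measures the normalization $\nu(x_1,x_2)=\varphi(x_1)\psi(x_2)$ of the component with the quark in beam 1. For any $a\in I$,

$$\nu(x_1,x_2)=\frac{\nu(x_1,a)\,\nu(a,x_2)}{\nu(a,a)}. \tag{17}$$

This relation removes both shape functions to all orders, with no large matrix to invert. Unlike Eq. (9), it retains the uncertainty in the flavor composition.

## VII. Conclusions

The control region of Ref. [2] determines the high-mass DY backgrounds without a PDF parametrization. The weighted NC spectrum follows in closed form from Eq. (9), and the inclusive NC and CC spectra follow at every order in $\alpha_s$.

With the same events, prior and fixed tolerance, the unbinned update is strictly more precise than the binned one. Its uncertainty also falls at least as fast as $1/\sqrt{\mathcal L}$, however flexible the parametrization is made.

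The derivations assume the Standard Model in the control region, and they neglect power corrections, electroweak loops and experimental systematics. We have shown that (N1) and (N2) are generic, but have not checked them for the CT18 central member. We have not computed the size of the gain at 6000 fb$^{-1}$. In particular, we do not claim that the prior-free bound (16) is below the values in Table I at that luminosity. Answering those questions needs a numerical study with $q_T$-differential NC and CC samples.

## Appendix A: The Nondegeneracy Conditions

Each condition follows from the nonvanishing of a determinant that is a continuous polynomial in $F$. If such a polynomial is nonzero for one $F$, it is nonzero on an open dense set. One example for each condition therefore suffices.

For (N1), choose 28 points of $I$ and divide them into seven groups of four. Let $F_a$ equal 1 on group $a$ and 0 at the other points. The determinant of the matrix $x_j^kF_a(x_j)$ is then a product of seven nonzero Vandermonde determinants.

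For (N2), let $F_u$, $F_c$, $F_{\bar d}$, $F_s$ and $F_b$ be narrow peaks in $[0.01,0.03]$, placed so that the six products $x_ix_j$ are distinct. Each product of TMDs gives a spectrum that ends at its own $m_T=\sqrt{x_ix_js}$, inside our CC region. One bin at each endpoint gives a triangular matrix with nonzero diagonal.

## Appendix B: Singlet Terms and the Heavy-Flavor Asymmetry

Two calculable effects were set aside in the main text.

1. The neutral boson can couple to a closed quark loop. This changes the hard coefficients in Eq. (3) by known functions of $Q$, starting at $O(\alpha_s^2)$ [17].
2. Three-loop evolution generates $F_h-F_{\bar h}\ne0$ from symmetric inputs [18]. This difference is a known convolution of the total valence distribution, and it is at most $O(\alpha_s^2)$ after resummation. The heavy entries of $F$ now denote quark-antiquark averages.

The data therefore take the form $D=\mathcal P(F)+\mathcal R(F)$. Here $\mathcal P$ is given by Eqs. (3) and (5) with symmetric heavy flavors. The remainder $\mathcal R=O(\alpha_s^2)$ is a known quadratic functional of the same seven functions at $x\ge0.0031$.

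Equation (12) supplies a smooth local map $\Psi$ with $\Psi(\mathcal P(F))=F$. Hence

$$F=\Psi\big(D-\mathcal R(F)\big).$$

Starting from $\Psi(D)$, each iteration gains two powers of $\alpha_s$, so the solution is unique as a perturbative series. The same is true of the linearized problem.

Both effects act through bounded factors or integrable kernels, so the weight $w$ stays bounded at each order. Equation (9) thus acquires corrections that are themselves computable from the data, and Results #2 and #3 hold order by order.
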